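\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[a4paper,inner=1.2in,outer=1.2in,top=1.3in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bil}[2]{\langle #1,#2\rangle_0}

\title{A West Decomposition for Hankel Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all quasinilpotent Hankel operators up to compact perturbation.
A bounded Hankel operator is the sum of a quasinilpotent Hankel operator and a compact Hankel operator
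if and only if its essential spectrum is $\{0\}$, and we give optimal bounds for the compact part.
More generally, every bounded Hankel operator has a compact Hankel perturbation whose spectral radius
equals the essential spectral radius. Sang recently found a one-parameter family of noncompact
quasinilpotent Hankel operators. Our results show that such operators are strongly dense among all
bounded Hankel operators, and that they can have a compact square and a symbol with a single jump.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disc, let $\zeta$ be the variable on its boundary $\T$, and let $P$ be the
Riesz projection of $L^2(\T)$ onto the Hardy space $H^2(\T)$. We write
$\tilde f(\zeta)=f(\bar\zeta)$ and $Jf=\bar\zeta\tilde f$, and we identify a bounded function with the
operator of multiplication by it. The Hankel operator with symbol $\varphi\in L^\infty$ is
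\[
H_\varphi f=P(\varphi Jf),\qquad f\in H^2(\T).
\]
Its matrix in the basis $\{\zeta^n\}_{n\geqslant0}$ is $(\hat\varphi(j+k+1))_{j,k\geqslant 0}$.
The Laguerre basis identifies these operators with the bounded integral Hankel operators on
$L^2(\mathbb R_+)$ with distributional kernels \cite[Chapter 1]{Peller2003}, so our results apply in
that setting too. We denote the spectral radius, essential spectral radius and essential norm of an
operator $T$ by $r(T)$, $r_e(T)$ and $\|T\|_e$. Thus $T$ is quasinilpotent when $r(T)=0$.

By a theorem of Power \cite{Power1984}, the only nilpotent Hankel operator is $0$.
Megretskii \cite{Megretskii1990} found a nonzero quasinilpotent one, which is compact, and
Mart\'inez-Avenda\~no and Treil \cite{MT2002} showed that every compact set containing $0$ is the
spectrum of a Hankel operator. Peller's question \cite{Peller1998} whether a quasinilpotent Hankel
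operator can be noncompact was settled by Sang \cite{Sang2026}, using the symbols
$((1-\zeta)/(1+\zeta))^{ia}$, $a\in\mathbb R\setminus\{0\}$. Sang's operators are unitarily equivalent
to weighted translations on $L^2(\mathbb R)$, and none of their powers is compact.

We ask which Hankel operators are, modulo compact operators, quasinilpotent Hankel operators.
The condition $r_e=0$ is clearly necessary. West \cite{West1966} proved that every Hilbert space operator
with $r_e=0$ is the sum of a quasinilpotent operator and a compact one, but his summands are in general
not Hankel when the sum is. Theorems \ref{main1} and \ref{main2} show that the decomposition can
nevertheless be made inside the Hankel class.

\medskip
\noindent\textbf{Main results.}
Let $\varphi\in L^\infty$ and $\Gamma=H_\varphi$.
\begin{enumerate}
\item There is $g\in C(\T)$ such that $H_{\varphi+g}$ is quasinilpotent if and only if $r_e(\Gamma)=0$.
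Given $\eps>0$ and $m\in\mathbb N$, one can then arrange that
\[
\|g\|_\infty<r(\Gamma)+\eps,\qquad \|g\|_2<\eps,\qquad \hat g(n)=0\quad(|n|\leqslant m).
\]
The term $r(\Gamma)$ is optimal for every compact $\Gamma$.
\item If $r_e(\Gamma)=0$ and $\Gamma\neq0$, the distance from $\Gamma$ to the quasinilpotent Hankel
operators is at most $r(\Gamma)\|\Gamma\|/(r(\Gamma)+\|\Gamma\|)$, and equality can occur.
\item For arbitrary $\varphi$, there is $g\in C(\T)$ with $r(H_{\varphi+g})=r_e(\Gamma)$.
\end{enumerate}
\medskip

Every noncompact Hankel operator with $r_e=0$ therefore yields an answer to Peller's question.
Corollary \ref{cor} describes some of the new examples.

The proof of (1) has two parts. First we allow the perturbation to depend on the spectral parameter.
We construct an odd polynomial $\kappa(z)$, with compact Hankel coefficients and small in a weighted
norm, such that $I-z\Gamma-\kappa(z)$ is invertible on a prescribed large disc. The points of
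noninvertibility are removed one at a time by Runge approximation along complex lines, followed by
gluing. This scheme is borrowed from Oka theory, in particular from Alarc\'on and Forstneri\v c
\cite{AF}; the work here lies in finding suitable lines of Hankel operators. Second, we realize
$\kappa(z)$ approximately as a Schur complement of one Hankel perturbation that does not depend on $z$.
Its symbol has widely separated frequencies, as in Megretskii's lacunary example.
A theorem of Wolff \cite{Wolff1982} lets us place it away from the noncompact part of $\Gamma$.

\section{Proof of the Main Results}

Throughout, $\Gamma=H_\varphi$ and $\D_\tau=\{z:|z|<\tau\}$. We use the following standard facts.

\begin{itemize}
\item[(F1)] (Nehari, Hartman; see \cite[Chapter 1]{Peller2003}.) A bounded Hankel operator has a symbol
whose sup norm equals the operator norm. Continuous symbols give compact operators, and a compact Hankel
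operator $K$ has a continuous symbol of sup norm at most $2\|K\|$. If $H_g$ is compact, it is the norm
limit of the Hankel operators of the Fej\'er means of $g$, and $\|H_{\bar\zeta^pg}\|\to0$ as
$p\to+\infty$.
\item[(F2)] The spectral radius is upper semicontinuous. Also, if $T_n\to T$ in norm, then
$r(T)\leqslant\max\{r_e(T),\liminf r(T_n)\}$. Indeed, spectral points of modulus greater than $r_e(T)$
are isolated, and their Riesz projections persist under small perturbations.
\end{itemize}

Hankel operators are symmetric for the bilinear form $\bil fg=\sum_{n\geqslant0}\hat f(n)\hat g(n)$.
For $a\in\D$, put
\[
k_a=(1-a\zeta)^{-1},\qquad E_af=\bil f{k_a}k_a=f(a)k_a .
\]
Then $E_a$ is the rank one Hankel operator with matrix $(a^{j+k})$. If $T$ is symmetric, $Tf=0$,
$f(a)\neq0$ and $t\neq0$, then pairing the equation $Th=tE_ah$ with $f$ gives
\begin{equation}\label{ker}
\ker(T-tE_a)=\{h\in\ker T:h(a)=0\}.
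\end{equation}
For $\psi\in H^\infty$, let $T_\psi$ be multiplication by $\psi$ on $H^2(\T)$. We have
\[
H_uT_\psi=H_{u\tilde\psi},\qquad E_aT_\psi=\psi(a)E_a .
\]

\begin{proposition}\label{oka}
Suppose that $r_e(\Gamma)=0$. Let $\psi$ be an entire function without zeros such that
$\max_\T|\psi|>r(\Gamma)$, and let $R,\eta>0$. There is a polynomial
$\kappa(z)=\sum_{l=1}^dK_lz^{2l+1}$, with trace class Hankel coefficients, such that
\[
\|\kappa\|_\psi:=\sum_{l}\|K_lT_\psi^{-2l}\|<\eta
\]
and $I-z\Gamma-\kappa(z)$ is invertible for $|z|\leqslant R$.
\end{proposition}

\begin{proof}
Fix $s,\rho$ with $r(\Gamma)<1/s<\rho<\max_\T|\psi|$. We may assume that $R>s$.
Let $\mathcal H$ be the space of trace class Hankel operators, with the trace norm $\|\cdot\|_1$.
Using a Riesz projection, write $\Gamma=\Gamma_0+\Gamma_1$, where $r(\Gamma_0)<1/(2R)$ and $\Gamma_1$
has finite rank. The function
\[
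\Delta(z,K)=\det\bigl(I-(I-z\Gamma_0)^{-1}(z\Gamma_1+K)\bigr),\qquad |z|<2R,\quad K\in\mathcal H,
\]
is holomorphic. It vanishes exactly when $I-z\Gamma-K$, a Fredholm operator of index zero, is not
invertible. Since $E_a$ has rank one,
\begin{equation}\label{affine}
\Delta(z,K+tE_a)=\Delta(z,K)-t\Lambda(z,K,a),\qquad t\in\C,
\end{equation}
with $\Lambda$ holomorphic. Where $\Delta\ne0$,
\begin{equation}\label{Lambda}
\Lambda(z,K,a)=\Delta(z,K)\,\bil{(I-z\Gamma-K)^{-1}k_a}{k_a}.
\end{equation}

Call $(\kappa,\tau)$ \emph{admissible} if $R<\tau<2R$, the function
$\kappa(z)=\sum_{l\geqslant1}K_lz^{2l+1}$ is $\mathcal H$-valued and holomorphic near
$\overline{\D}_\tau$, $\|\kappa\|_\psi<\eta$, and $\Delta_\kappa(z):=\Delta(z,\kappa(z))$ has no zeros
in $\overline\D_s\cup\partial\D_\tau$. The pair $(0,\tau)$ is admissible for all but finitely many
$\tau\in(R,2R)$. Let $\nu$ be the least number of zeros of $\Delta_\kappa$ in $\D_\tau$, counted with
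multiplicity, over all admissible pairs. Call a pair attaining it \emph{minimal}. If $\nu=0$, a Taylor
polynomial of a minimal $\kappa$ proves the proposition.

Assume that $\nu>0$. We write $A(z)=z\Gamma+\kappa(z)$, an odd function. By Rouch\'e's theorem, a
minimal pair remains minimal when $z^3K$ is added to $\kappa$, provided $\|K\|_1$ is small.

\smallskip
\emph{Step 1. For some minimal pair, $\Delta_\kappa$ has a simple zero $z_1\in\D_\tau$ with
$\Delta_\kappa(-z_1)\neq0$.}

Choose a minimal pair and a zero $z_0\in\D_\tau$ of $\Delta_\kappa$ for which $\dim\ker(I-A(z_0))$ is as
small as possible. Choose $a\in\D$ at which some element of this kernel does not vanish. The function
$G(z)=\bil{(I-A(z))^{-1}k_a}{k_a}$ is meromorphic. For $\kappa_t=\kappa+tz^3E_a$ we have
\[
\Delta_{\kappa_t}(z)=\Delta_\kappa(z)\bigl(1-tz^3G(z)\bigr).
\]
If $G$ were holomorphic at $z_0$, then for small $t\ne0$ the point $z_0$ would be a zero of
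$\Delta_{\kappa_t}$, with a smaller kernel by \eqref{ker}. Hence $G$ has a pole at $z_0$.

Take $z_1\neq z_0$ close to $z_0$ and put $t=1/(z_1^3G(z_1))$. Then $t$ is small, and $z_1$ is a simple
zero of $\Delta_{\kappa_t}$. Moreover,
\[
\Delta_{\kappa_t}(-z_1)=\Delta_\kappa(-z_1)\,\frac{G(z_1)+G(-z_1)}{G(z_1)}.
\]
The meromorphic function $G(z)+G(-z)$ equals $2/(1-a^2)\neq0$ at $z=0$, so its zeros are isolated.
Therefore $\Delta_{\kappa_t}(-z_1)\neq0$ when $z_1$ is close enough to $z_0$.

\smallskip
\emph{Step 2. Construction of a direction $E_a$ that changes the determinant at $z$ but not at $-z$.}

Let $(\kappa,\tau)$ and $z_1$ be given by Step 1. Choose a ray $\gamma_0$ from $z_1$ that avoids
$\overline\D_s$ and all other zeros of $\Delta_\kappa(z)\Delta_\kappa(-z)$ in $\overline\D_\tau$.
Let $\Omega$ be a thin convex open neighbourhood of $\gamma_0\cap\overline\D_\tau$, so that
$\overline\Omega\cap\overline\D_s=\emptyset$ and $z_1$ is the only zero of this product in
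$\overline\Omega$. By convexity, $\overline\Omega\cap(-\overline\Omega)=\emptyset$.
The operator $Y(z)=(I+A(z))^{-1}$ exists and is bounded on $\overline\Omega$.

As $z_1$ is a simple zero, $\ker(I-A(z_1))$ is spanned by one function $f$, and $(I-A(z))^{-1}$ has a
simple pole at $z_1$ whose residue has range $\C f$. Consequently,
\begin{equation}\label{near}
\dist(h,\C f)\leqslant C\|(I-A(z))h\|,\qquad z\in\overline\Omega,\quad h\in H^2(\T).
\end{equation}
Choose a Lebesgue point $\xi\in\T\setminus\{\pm1\}$ of $\varphi$ such that $|\psi(\xi)|>\rho$ and $f$
has finite nonzero nontangential limits at $\xi$ and $\bar\xi$. For small $\delta>0$, set
\[
B_\delta=\{\xi(1-\delta x):|x-1|\leqslant\tfrac12\},\qquad b_j=\bar\xi(1-j\delta),\qquad
F_\delta=\delta(4E_{b_1}-9E_{b_2}).
\]
Then $|\psi|>\rho$ on $B_\delta$, $\|k_a\|\leqslant C\delta^{-1/2}$ for $a\in B_\delta\cup\{b_1,b_2\}$,
and $\|F_\delta\|_1\leqslant C$. In this step, constants do not depend on $\delta$ or on the small
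parameter $t>0$.

Put $\kappa^\circ=\kappa+tz^3F_\delta$ and $A^\circ=z\Gamma+\kappa^\circ$. For small $t$, uniformly in
$\delta$, the pair $(\kappa^\circ,\tau)$ is minimal and $I+A^\circ$ is invertible on $\overline\Omega$.
Also, $\Delta_{\kappa^\circ}$ has exactly one zero $z_1^\circ$ in $\overline\Omega$, which is simple and
tends to $z_1$ as $t\to0$. We claim that, if $t$ and then $\delta$ are small enough, then:
\begin{itemize}
\item[(a)] for each $z\in\overline\Omega$, the function $a\mapsto\bil{(I+A^\circ(z))^{-1}k_a}{k_a}$
has exactly one zero in $B_\delta$, and this zero is simple and interior;
\item[(b)] $\Lambda(z_1^\circ,\kappa^\circ(z_1^\circ),a)\neq0$ for all $a\in B_\delta$.
\end{itemize}

Let $a=\xi(1-\delta x)\in B_\delta$. Since $Jk_a=1/(\zeta-a)$ is orthogonal to $H^2(\T)$, Fatou's
theorem gives
\[
\|\Gamma k_a\|\leqslant\Bigl\|\frac{\varphi-\varphi(\xi)}{\zeta-a}\Bigr\|_2=o(\delta^{-1/2})
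\qquad(\delta\to0).
\]
The same bound holds for $\kappa(z)k_a$, uniformly on $\overline\Omega$, because $\kappa(z)$ is compact
and $\delta^{1/2}k_a\to0$ weakly. Thus $Yk_a=k_a+o(\delta^{-1/2})$. Furthermore,
\[
\bil{k_a}{k_a}=\frac1{1-a^2}=O(1),\qquad
\bil{E_{b_j}k_a}{k_a}=\frac1{(1-ab_j)^{2}}=\frac{1+o(1)}{\delta^2(x+j)^2}.
\]
Using $(I+A^\circ)^{-1}=Y-tz^3YF_\delta Y+O(t^2)$ and the symmetry of $Y$, we obtain
\[
\delta\,\bil{(I+A^\circ(z))^{-1}k_a}{k_a}
=-tz^3\Bigl(\frac4{(x+1)^2}-\frac9{(x+2)^2}\Bigr)+O(t^2)+o(1).
\]
The only zeros of the function in parentheses are the simple zeros $1$ and $-7/5$.
Rouch\'e's theorem now gives (a).

To prove (b), let $h\neq0$ belong to $\ker(I-A^\circ(z_1^\circ))$ and put $m_h=\max_j|h(b_j)|$.
By \eqref{near}, $h=\mu f+h_1$ with $\mu\in\C$ and
$\|h_1\|\leqslant Ct\|F_\delta h\|\leqslant Ct\delta^{1/2}m_h$.
Hence $|h_1|\leqslant Ctm_h$ on $B_\delta\cup\{b_1,b_2\}$. Evaluation at $b_1,b_2$ gives
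$m_h\leqslant C|\mu|$ for small $t$. In particular $\mu\neq0$, and
$|h(a)|\geqslant|\mu|(|f(a)|-Ct)>0$ on $B_\delta$. By \eqref{ker}, the operator
$I-A^\circ(z_1^\circ)-E_a$ is injective, hence invertible. So (b) follows from \eqref{affine}.

Fix such $t,\delta$, and from now on write $\kappa,A,z_1$ for $\kappa^\circ,A^\circ,z_1^\circ$.
By (a), for $z\in\Omega$ and small $K\in\mathcal H$ there is a unique $a=a(z,K)\in B_\delta$ with
\begin{equation}\label{zero}
\bil{(I+A(z)+K)^{-1}k_a}{k_a}=0,
\end{equation}
and it is holomorphic in $(z,K)$. Put $p(z,K)=\Lambda(z,\kappa(z)+K,a(z,K))$. By (b), $p(z_1,0)\neq0$.

\smallskip
\emph{Step 3. Removal of the zero $z_1$.}

The zeros of $p(\cdot,0)$ in $\Omega$ are isolated. We can therefore choose a ray $\gamma$ from $z_1$,
close to $\gamma_0$, and then $\lambda>0$, such that the set
\[
X=\{z\in\overline\D_\tau:\dist(z,\gamma)\leqslant2\lambda\}
\]
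lies in $\Omega$ and contains no zero of $p(\cdot,0)$. Put
\[
U=\{z\in\D_\tau:\dist(z,\gamma)<2\lambda\},\qquad W=\{z\in X:\dist(z,\gamma)\geqslant\lambda\}.
\]
The compact set $W$ has connected complement. Choose a ball
$\mathcal B=\{K\in\mathcal H:\|K\|_1<2r_0\}$ so small that $a$ is defined and $|p|$ is bounded below on
$X\times\mathcal B$, and that $|\Delta(z,\kappa(z)+K)/\Delta_\kappa(z)-1|<1/2$ for $z$ near $W$ and
$K\in\mathcal B$.

The function $\Delta_\kappa(z)/(z-z_1)$ has a holomorphic logarithm on $\Omega$, and $z-z_1$ has one off
$\gamma$. Thus $\log\Delta(z,\kappa(z)+\cdot\,)$ is a holomorphic function of $z$ near $W$, with values
in the Banach space of bounded holomorphic functions on $\mathcal B$. By Runge's theorem, it can be
approximated uniformly on $W$ by polynomials $q(z,\cdot)$ with coefficients in that space. Define
\[
\Psi(z,K)=\frac{\Delta(z,\kappa(z)+K)-e^{q(z,K)}}{p(z,K)}\,E_{a(z,K)} .
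\]
Given $\eps_0>0$, we can choose $q$ so that $\|\Psi\|_1\leqslant\eps_0$ on $W\times\mathcal B$.
Constants below do not depend on $\eps_0$ or $q$. By \eqref{affine}, \eqref{Lambda} and \eqref{zero},
on all of $X\times\mathcal B$ we have
\begin{equation}\label{good}
\begin{aligned}
\Delta\bigl(z,\kappa(z)+K+\Psi(z,K)\bigr)&=e^{q(z,K)}\neq0,\\
\Delta\bigl(-z,-\kappa(z)-K-\Psi(z,K)\bigr)&=\Delta\bigl(-z,-\kappa(z)-K\bigr)\neq0 .
\end{aligned}
\end{equation}

It remains to glue this local solution to $\kappa$. Fix a smooth $\theta:\C\to[0,1]$ that equals $1$
where $\dist(z,\gamma)\leqslant\lambda$ and $0$ where $\dist(z,\gamma)\geqslant3\lambda/2$.
Given a holomorphic $K:U\to\mathcal H$ with $\sup_U\|K\|_1\leqslant r_0$, put $u(z)=\Psi(z,K(z))$ on $U$
and $u=0$ elsewhere. With $dm_2$ denoting area measure, set
\[
v(z)=\frac1\pi\int_{U\cap W}\frac{z^2}{w^2}\,\frac{u(w)\,\bar\partial\theta(w)}{z-w}\,dm_2(w).
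\]
Then $\bar\partial v=u\,\bar\partial\theta$ in $\D_\tau$, so $y=\theta u-v$ is holomorphic there.
Let $\kappa^*(z)=\kappa(z)+y(z)-y(-z)$. Since $U\cap(-U)=\emptyset$, on $U$ we have
\[
\Theta(K)(z):=\kappa^*(z)-\kappa(z)-u(z)=(\theta(z)-1)u(z)-v(z)+v(-z).
\]
The function $\Theta(K)$ is holomorphic on $U$, depends linearly on $u$, and is bounded by
$C\sup_{U\cap W}\|u\|_1\leqslant C\eps_0$. By the Cauchy estimates for $\Psi(z,\cdot)$, $z\in W$, the
map $\Theta$ has Lipschitz constant at most $C\eps_0/r_0$ in the sup norm. For small $\eps_0$ it
therefore has a fixed point $K$. For this $K$,
\[
\kappa^*(z)=\kappa(z)+K(z)+\Psi(z,K(z)),\qquad z\in U .
\]
As $\kappa^*$ is odd, \eqref{good} shows that $\Delta_{\kappa^*}$ has no zeros in $U\cup(-U)$.

On $Z=\D_\tau\setminus(U\cup(-U))$ we have $\kappa^*(z)-\kappa(z)=v(-z)-v(z)=O(\eps_0)$.
The zeros of $\Delta_\kappa$ in $\overline Z$ are the $\nu-1$ zeros other than $z_1$, and they are
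interior points of $Z$. For small $\eps_0$, it follows that $\Delta_{\kappa^*}$ has exactly $\nu-1$
zeros in $\D_\tau$, none of them in $\overline\D_s$. Finally, for $|z|<s$,
\[
\kappa^*(z)-\kappa(z)=\frac2\pi\sum_{l\geqslant1}z^{2l+1}\int_{U\cap W}
\frac{u(w)\,\bar\partial\theta(w)}{w^{2l+2}}\,dm_2(w).
\]
Here $|w|>s$, and $u(w)$ is a multiple of some $E_a$ with $|\psi(a)|>\rho$. Hence
$\|u(w)T_\psi^{-2l}\|\leqslant\eps_0\rho^{-2l}$ and
\[
\|\kappa^*-\kappa\|_\psi\leqslant C\eps_0\sum_{l\geqslant1}(\rho s)^{-2l}=O(\eps_0).
\]
So $(\kappa^*,\tau')$ is admissible when $\eps_0$ is small and $\tau'$ is slightly less than $\tau$.
This contradicts the definition of $\nu$.
\end{proof}

Recall that $QC$ is the $C^*$-algebra of all $f\in L^\infty$ for which $[f,P]$ is compact. It contains
$C(\T)$ and is invariant under $f\mapsto\tilde f$, and $H_f$ is compact for $f\in QC$. Consider its
ideal
\[
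\mathcal I=\{f\in QC:\ f\varphi\in QC,\ \tilde f\varphi\in QC\}.
\]
For $f\in\mathcal I$, the operator $f\Gamma=[f,P]\varphi J+H_{f\varphi}$ from $H^2(\T)$ to $L^2(\T)$ is
compact. Wolff's theorem \cite{Wolff1982} states that for every $\varphi\in L^\infty$ there is an outer
function $q\in QC\cap H^\infty$ with $q\varphi\in QC$. We combine it with the convexity argument that
produces quasicentral approximate units \cite{Arveson1977}.

\begin{lemma}\label{cut}
There are $\chi_n\in\mathcal I$, each vanishing near $\pm1$, such that
$0\leqslant\chi_n=\tilde\chi_n\leqslant1$, $\chi_n\to1$ almost everywhere, and $\|[\chi_n,P]\|\to0$.
\end{lemma}

\begin{proof}
With $q$ as above, $p=|(1-\zeta^2)q\tilde q|^2$ belongs to $\mathcal I$, is positive almost everywhere,
and satisfies $\tilde p=p$. Let $h_n:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,1/(2n)]$ and
to $1$ on $[1/n,\infty)$. The functions $h_n(p)\in p\cdot QC$ have all the required properties except
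possibly the last. The compact operators $[h_n(p),P]$ are bounded and tend to $0$ in the weak operator
topology, hence weakly in the Banach space of compact operators. By Mazur's lemma, we can take for
$\chi_n$ a convex combination of the $h_k(p)$ with $k\geqslant n$.
\end{proof}

The next lemma removes the dependence of the perturbation on $z$. Let $\T_+$ and $\T_-$ be the open upper
and lower half circles.

\begin{lemma}\label{emul}
Suppose that $r_e(\Gamma)=0$, and let $C(z)$, $|z|\leqslant R$, be a norm continuous family of compact
operators. Let $\alpha,\beta,c_1,\dots,c_d\in\mathcal I$ all vanish on $\T_-$, or all vanish on $\T_+$.
Put $M=2d+2$ and
\begin{align*}
\Phi_N&=\sum_{l=1}^dc_l\zeta^{lN}+\alpha\zeta^{(M-1)N}+\tilde\beta\zeta^{MN},\\
\omega_z&=\sum_{l=1}^d(l+1)c_l(\alpha\beta)^lz^{2l+1}+\alpha^M\beta^{M-1}z^{2M-1}.
\end{align*}
If $I-z\Gamma-C(z)-H_{\omega_z}$ is invertible for $|z|\leqslant R$, then so is
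$I-z\Gamma-C(z)-zH_{\Phi_N}$ for all large $N$, and the inverses are bounded uniformly in $z$ and $N$.
\end{lemma}

\begin{proof}
Write $L_N=H_{\Phi_N}$ and $\Phi_N=\sum_l\phi_l\zeta^{lN}$. Here $\phi_l=c_l$ for
$1\leqslant l\leqslant d$, $\phi_{M-1}=\alpha$, $\phi_M=\tilde\beta$, and $\phi_l=0$ otherwise.

\smallskip
\emph{Step 1. A model operator.}
Let $\mathcal L$ be the compression of the operator matrix $(\phi_{j+k}J)_{j,k=0}^{M+1}$ to
$H^2(\T)\oplus L^2(\T)^{M+1}$. With respect to these two summands, write
\[
\mathcal L=\begin{pmatrix}0&\mathcal L_{01}\\ \mathcal L_{10}&\mathcal L_{11}\end{pmatrix}.
\]
We claim that $\mathcal L_{11}$ is nilpotent and that
\begin{equation}\label{schur}
z^2\mathcal L_{01}(I-z\mathcal L_{11})^{-1}\mathcal L_{10}=H_{\omega_z}.
\end{equation}
The entries of the matrix products involved are sums, over walks $j_0,j_1,j_2,\dots$, of the operators
$\phi_{j_0+j_1}J\phi_{j_1+j_2}J\cdots$. Give the step from $j$ to $k$ the label $j+k$. Call it
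\emph{long} if the label is $M$ and \emph{short} if it is less than $M$; other steps contribute zero.
Since $\phi_lJ\phi_{l'}J=\phi_l\tilde\phi_{l'}$, the support condition shows that two consecutive steps
of the same kind contribute zero. A short step with label $l$ followed by a long step contributes
$\phi_l\beta$ and leads from $j$ to $j+M-l>j$. Contributing walks therefore have bounded length, and
$\mathcal L_{11}$ is nilpotent.

The left side of \eqref{schur} is the compression to $H^2(\T)$ of the sum over walks from $0$ to $0$ with
nonzero intermediate vertices, each step carrying a factor $z$. No short step is incident to $M$, so
such a walk begins and ends with a short step. Let $l_0,\dots,l_n$ be the labels of its short steps.
Then $\sum_i(M-l_i)=M$, and each sequence of short labels with this property comes from exactly one walk.
Its contribution is $z^{2n+1}\phi_{l_0}\cdots\phi_{l_n}\beta^nJ$. Since $M-l>M/2$ for $l\leqslant d$,
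only two cases contribute. Either all the $l_i$ equal $M-1$, and $n=M-1$; or exactly one equals some
$l\leqslant d$ and the others equal $M-1$, so that $n=l$ and there are $l+1$ possible orders.
This proves \eqref{schur}.

\smallskip
\emph{Step 2. Comparison of $L_N$ with the model.}
Define $S_N$ on $L^2(\T)$ by
\[
S_N\zeta^n=\cos\frac{\pi(n+1/2)}{2N}\,\zeta^n\quad(-N\leqslant n<N),\qquad
S_N\zeta^n=0\quad\text{otherwise}.
\]
It commutes with $P$ and $J$ and tends strongly to $I$. Summation by parts gives
$S_N=\sum_n\mu_n\zeta^nP\bar\zeta^n$, with $\sum|\mu_n|\leqslant2$ and $\max|\mu_n|=O(1/N)$.
Thus, for $\phi\in QC$,
\begin{equation}\label{comm}
\|[\phi,S_N]\|=\Bigl\|\sum_n\mu_n\zeta^n[\phi,P]\bar\zeta^n\Bigr\|\longrightarrow0 .
\end{equation}
Indeed, with a matrix unit in place of $[\phi,P]$ the norm is $\max|\mu_n|$, and matrix units span a
dense subspace of the compact operators.

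For $h\in H^2(\T)$, put $V_Nh=(S_N\bar\zeta^{jN}h)_{j=0}^{M+1}$. The identity $\cos^2+\sin^2=1$ gives
\begin{equation}\label{frame}
\|V_Nh\|^2\leqslant\|h\|^2\leqslant\|V_Nh\|^2+\|P\bar\zeta^{(M+1)N}h\|^2 .
\end{equation}
For $j\geqslant1$ we have $S_N\bar\zeta^{jN}(I-P)=0$, and so
\[
(V_NL_Nh)_j=\sum_lS_N\phi_lJ\bar\zeta^{(l-j)N}h .
\]
For $j=0$ the same formula holds with $P$ in front. Also $S_N\bar\zeta^{kN}h=0$ for $k<0$.
Hence \eqref{comm} and (F1) give, respectively,
\begin{equation}\label{inter}
\|V_NL_N-\mathcal LV_N\|\to0,\qquad\|P\bar\zeta^{(M+1)N}L_N\|\to0 .
\end{equation}

\smallskip
\emph{Step 3. Invertibility.}
The operators in the conclusion are Fredholm of index zero. If the conclusion fails, then by compactness
of the disc there are a point $z$ with $|z|\leqslant R$ and, along a subsequence, unit vectors $f_N$ with
\[
f_N=Bf_N+zL_Nf_N+o(1),\qquad B=z\Gamma+C(z).
\]
We may assume that $f_N\to f$ weakly. Since $L_N=\sum_lP\zeta^{lN}J\tilde\phi_l$ and each
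$\tilde\phi_lB$ is compact, $\|L_NB(f_N-f)\|\to0$. The vectors $h_N=f_N-B(f_N-f)$ therefore tend weakly
to $f$ and satisfy
\begin{equation}\label{hN}
h_N=Bf+zL_Nh_N+o(1).
\end{equation}
Write $V_Nh_N=(x_N,y_N)$, where $x_N=S_Nh_N\to f$ weakly. We have $V_NBf\to(Bf,0)$ in norm.
Applying $V_N$ to \eqref{hN} and using \eqref{inter} and \eqref{schur}, we get
\[
y_N=z(I-z\mathcal L_{11})^{-1}\mathcal L_{10}x_N+o(1),\qquad (I-H_{\omega_z})x_N=Bf+o(1).
\]
In the weak limit, $(I-B-H_{\omega_z})f=0$, so $f=0$ by hypothesis. As $H_{\omega_z}$ is compact,
$x_N\to0$ in norm, and then $y_N\to0$. Now \eqref{frame}, \eqref{inter} and \eqref{hN} give
$\|h_N\|\to0$. But $h_N=(I-B)f_N$, where $I-B$ is Fredholm and the unit vectors $f_N$ tend weakly to
$0$. This is a contradiction.
\end{proof}

\begin{theorem}\label{main1}
Let $\varphi\in L^\infty$. There is $g\in C(\T)$ such that $H_{\varphi+g}$ is quasinilpotent if and only
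if $r_e(H_\varphi)=0$. In that case, for all $\eps>0$ and $m\in\mathbb N$, one can choose $g$ so that
\begin{equation}\label{bounds}
\|g\|_\infty<r(H_\varphi)+\eps,\qquad\|g\|_2<\eps,\qquad\hat g(n)=0\quad(|n|\leqslant m).
\end{equation}
\end{theorem}

\begin{proof}
The condition is necessary because $H_g$ is compact. Suppose that $r_e(\Gamma)=0$. We first find a
trigonometric polynomial $g$ that satisfies \eqref{bounds} and
\begin{equation}\label{small}
r(\Gamma+H_g)<\eps .
\end{equation}
Put $\eta=\eps/10$, $R=1/\eps$ and $\psi(\zeta)=(r(\Gamma)+\eta)e^{t(i\zeta-1)}$. On $\T$,
\[
|\tilde\psi(\zeta)|=(r(\Gamma)+\eta)e^{t(\operatorname{Im}\zeta-1)} .
\]
Fix $t>0$ so large that $\|\psi\|_2<\eta$ and $|\tilde\psi|<\eta$ on $\T_-$. Let $\kappa$ be given by
Proposition \ref{oka}. Applying (F1) to the compact Hankel operators $K_lT_\psi^{-2l}$, we can write
\[
K_l=H_{u_l\tilde\psi^{2l}},\qquad u_l\in C(\T),\qquad\sum_{l=1}^d\|u_l\|_\infty<2\eta .
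\]

Let $\chi=\chi_n$ be as in Lemma \ref{cut}, and let $\chi^\pm$ be its product with the indicator function
of $\T_\pm$. Since $\chi$ vanishes near $\pm1$, we have $\chi^\pm\in\mathcal I$. For $p\in\mathbb N$,
define
\[
\alpha^\pm=\bar\zeta^p\chi^\pm\tilde\psi,\qquad\beta^\pm=\zeta^p\chi^\pm\tilde\psi,\qquad
c_l^\pm=\frac{\chi^\pm u_l}{l+1}.
\]
Let $\Phi_N^\pm$ and $\omega_z^\pm$ be the corresponding functions from Lemma \ref{emul}. Then
\[
\omega_z^++\omega_z^-=\sum_{l=1}^d\chi^{2l+1}u_l\tilde\psi^{2l}z^{2l+1}
+\bar\zeta^p(z\chi\tilde\psi)^{2M-1}.
\]
The Hankel operator with symbol $\chi_n^{2l+1}u_l\tilde\psi^{2l}$ equals
$P\chi_n^{2l+1}K_l+O(\|[\chi_n,P]\|)$, which tends to $K_l$ in norm because $K_l$ is compact.
For fixed $n$, the Hankel operator of the last term tends to $0$ as $p\to\infty$, by (F1). We can thus
fix $n$ and then $p$ so that
\[
I-z\Gamma-H_{\omega_z^+}-H_{\omega_z^-}
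\]
is invertible for $|z|\leqslant R$.

Let $g_N^\pm\in QC$ be obtained from $\Phi_N^\pm$ by deleting the Fourier terms with index in $[-m,m]$.
By the Riemann--Lebesgue lemma, $\|g_N^\pm-\Phi_N^\pm\|_\infty\to0$. Apply Lemma \ref{emul} to
$\Phi_N^+$, with $C(z)=H_{\omega_z^-}$. Because the inverses there are uniformly bounded, the operator
$I-z\Gamma-zH_{g^+}-H_{\omega_z^-}$ is invertible for $|z|\leqslant R$ if $g^+=g^+_N$ with $N$ large.
Fix this $g^+$ and apply the lemma to $\Phi_N^-$, with $C(z)=zH_{g^+}$. We obtain $g^-=g^-_{N'}$ such
that $I-z(\Gamma+H_{g^++g^-})$ is invertible for $|z|\leqslant R$. So $g^++g^-$ satisfies \eqref{small}.

We may assume that the deleted parts have sup norm less than $\eta$. Since
$\alpha^\pm\tilde\beta^\pm=0$,
\[
\|g^+\|_\infty\leqslant r(\Gamma)+4\eta,\qquad\|g^+\|_2\leqslant5\eta,\qquad
\|g^-\|_\infty\leqslant4\eta .
\]
Thus $g^++g^-$ satisfies \eqref{bounds}, and so do its Fej\'er means. By (F1) and (F2), a Fej\'er mean
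of high order also satisfies \eqref{small}.

Now put $\eps_j=2^{-j-1}\eps$ for $j\geqslant1$. Apply what we have proved successively to
$\varphi+g_1+\dots+g_{j-1}$, with $\eps_j$ in place of $\eps$, to obtain $g_j$. Then
\[
\|g_1\|_\infty<r(\Gamma)+\eps_1,\qquad\|g_j\|_\infty<\eps_{j-1}+\eps_j\quad(j\geqslant2),\qquad
\|g_j\|_2<\eps_j .
\]
Hence $g=\sum_jg_j$ is continuous and satisfies \eqref{bounds}. The operators
$H_{\varphi+g_1+\dots+g_j}$ converge in norm to $H_{\varphi+g}$, and their spectral radii tend to $0$.
Since $r_e(H_{\varphi+g})=0$, (F2) gives $r(H_{\varphi+g})=0$.
\end{proof}

\begin{remark}
For compact $\Gamma$, the number $r(\Gamma)$ in \eqref{bounds} cannot be decreased. Suppose that
$\|g_n\|_\infty\leqslant c<r(\Gamma)$ and $\|g_n\|_2\to0$. Then $K_n=H_{g_n}\to0$ strongly, so
$\|K_n\Gamma\|\to0$. Take a small circle around an eigenvalue of $\Gamma$ of modulus $r(\Gamma)$.
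The identity
\[
\mu(\mu-\Gamma-tK_n)=(\mu-tK_n)(\mu-\Gamma)-tK_n\Gamma
\]
shows that, for large $n$, this circle misses the spectrum of $\Gamma+tK_n$ for all $t\in[0,1]$.
Therefore $\Gamma+K_n$ has spectrum inside the circle and is not quasinilpotent.
\end{remark}

To treat an arbitrary essential spectral radius, we need a simpler perturbation.

\begin{lemma}\label{scale}
Let $0\leqslant t\leqslant1$ and $\eps>0$. There is a compact Hankel operator $K$ such that
$\|K\|\leqslant t\|\Gamma\|$, $\|\Gamma+K\|\leqslant\|\Gamma\|$ and
\[
r(\Gamma+K)<\max\{(1-t)r(\Gamma),\,r_e(\Gamma)\}+\eps .
\]
\end{lemma}

\begin{proof}
Choose $\varphi$ with $\|\varphi\|_\infty=\|\Gamma\|$, and put $\Gamma_n=H_{(1-t\chi_n)\varphi}$.
Then $\Gamma_n-\Gamma$ is compact and satisfies both norm bounds. Since $\chi_n$ commutes with $\varphi$
and $J$, and asymptotically with $P$, we have $\Gamma_n^k=P(1-t\chi_n)^k\Gamma^k+o(1)$ for each $k$.
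The function $(1-t\chi_n)^k-(1-t)^k$ takes values in $[0,1]$ and tends to $0$ almost everywhere.
Consequently,
\begin{equation}\label{powers}
\limsup_{n\to\infty}\|\Gamma_n^k\|\leqslant(1-t)^k\|\Gamma^k\|+\|\Gamma^k\|_e .
\end{equation}
Take $k$-th roots, and choose $k$ and then $n$ large.
\end{proof}

\begin{theorem}\label{main2}
Let $\Gamma$ be a bounded Hankel operator.
\begin{enumerate}
\item There is a compact Hankel operator $K$ such that $r(\Gamma+K)=r_e(\Gamma)$.
\item If $r_e(\Gamma)=0$ and $\Gamma\neq0$, the infimum of $\|K\|$ over all such $K$ is at most
\[
\frac{r(\Gamma)\,\|\Gamma\|}{r(\Gamma)+\|\Gamma\|}.
\]
For the rank one projection $\Gamma=E_0$, this number is $1/2$ and equals the distance from $\Gamma$ to
the set of all quasinilpotent operators.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{main1}, we may assume that $\rho=r_e(\Gamma)>0$. Start from $\Gamma^{(0)}=\Gamma$.
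Obtain $\Gamma^{(j+1)}$ from $\Gamma^{(j)}$ by Lemma \ref{scale}, with $t_j=1-\rho/r(\Gamma^{(j)})$ and
$\eps=2^{-j}$. Then $r(\Gamma^{(j+1)})<\rho+2^{-j}$, so $\sum t_j<\infty$. Since
$\|\Gamma^{(j+1)}-\Gamma^{(j)}\|\leqslant t_j\|\Gamma\|$, the sequence converges to $\Gamma+K$ for a
compact Hankel operator $K$. By (F2), $r(\Gamma+K)=\rho$.

(2) Put $t=r(\Gamma)/(r(\Gamma)+\|\Gamma\|)$ and $c=t\|\Gamma\|=(1-t)r(\Gamma)$. Lemma \ref{scale} gives
a compact Hankel operator $K_0$ with $\|K_0\|\leqslant c$ and $r(\Gamma+K_0)<c+\eps$.
Theorem \ref{main1} gives $g_n\in C(\T)$ such that $\Gamma+K_0+H_{g_n}$ is quasinilpotent,
$\|g_n\|_\infty\leqslant c+\eps$ and $\|g_n\|_2\to0$. Choose a finite rank orthogonal projection $\Pi$
with $\|K_0-\Pi K_0\Pi\|<\eps$. Both $H_{g_n}$ and $H_{g_n}^*$ tend strongly to $0$, so
$H_{g_n}=(I-\Pi)H_{g_n}(I-\Pi)+o(1)$. Hence $\limsup\|K_0+H_{g_n}\|\leqslant c+2\eps$.

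Finally, let $K$ be any operator with $\|K\|<1/2$. The circle $|\mu-1|=1/2$ misses the spectrum of
$E_0+tK$ for all $t\in[0,1]$. So $E_0+K$ has spectrum inside this circle.
\end{proof}

For a piecewise continuous function $\varphi$, let $j_\varphi(\xi)$ denote its jump at $\xi\in\T$.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item For every $\eps>0$ there is a quasinilpotent Hankel operator $Q$ such that $\|Q\|_e=1$, $Q^2$ is
compact and $\|Q^2\|<\eps$. It has a symbol that is continuous except for one jump, at $\zeta=i$.
\item A piecewise continuous function $\varphi$ has the same jumps as some piecewise continuous symbol
of a quasinilpotent Hankel operator if and only if $j_\varphi(\xi)j_\varphi(\bar\xi)=0$ for all
$\xi\in\T$.
\item Every finite sequence of complex numbers begins the first row of a noncompact quasinilpotent
Hankel matrix. Every bounded Hankel operator is the strong limit of a sequence of noncompact
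quasinilpotent Hankel operators.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\varphi_0$ be supported in a short arc around $i$ and continuous except for a jump at $i$.
A jump makes $H_{\varphi_0}$ noncompact \cite[Chapter 1]{Peller2003}, and we normalize so that
$\|H_{\varphi_0}\|_e=1$. Choose $\theta\in C(\T)$ with $\theta\varphi_0=\varphi_0$ and
$\theta\tilde\theta=0$. Then
\[
H_{\varphi_0}^2=P\varphi_0\theta JP\theta\varphi_0J=P\varphi_0\theta J[P,\theta]\varphi_0J
\]
is compact. By \eqref{powers} with $t=1$ and $k=2$, there is a bounded sequence of compact Hankel
perturbations $\Gamma_n$ of $H_{\varphi_0}$ with $\|\Gamma_n^2\|\to0$. In particular,
$r(\Gamma_n)\to0$. Theorem \ref{main1} gives compact Hankel operators $K_n$ such that $\|K_n\|\to0$ and
$\Gamma_n+K_n$ is quasinilpotent. Take $Q=\Gamma_n+K_n$ with $n$ large. By (F1), it has a symbol in
$\varphi_0+C(\T)$.

(2) Power's description of the essential spectrum for piecewise continuous symbols \cite{Power1978}
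gives
\[
r_e(H_\varphi)=\tfrac12\sup_{\xi\in\T}|j_\varphi(\xi)j_\varphi(\bar\xi)|^{1/2}.
\]
Two such functions have the same jumps exactly when they differ, almost everywhere, by a continuous
function. So the assertion follows from Theorem \ref{main1}.

(3) For the first assertion, add to $\varphi_0$ a polynomial that produces the required initial
coefficients, and apply Theorem \ref{main1} with $m$ large. For the second, let $\varphi_n$ be the
Fej\'er means of a given $\varphi\in L^\infty$, and apply Theorem \ref{main1} to $\varphi_n+\varphi_0/n$
with $\eps=1/n$. By \eqref{bounds}, the resulting symbols are uniformly bounded and converge to
$\varphi$ in $L^2(\T)$. Hence their Hankel operators converge strongly to $H_\varphi$.
\end{proof}

\begin{remark}
Stampfli \cite{Stampfli1974} extended West's theorem by showing that every operator on a separable
Hilbert space has a compact perturbation whose spectrum is its Weyl spectrum. For a Hankel operator, the
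Weyl spectrum and the essential spectrum coincide by symmetry. Theorem \ref{main1} proves the Hankel
version of Stampfli's theorem when this set is $\{0\}$, and Theorem \ref{main2} proves it in general at
the level of spectral radii. We do not know whether, for an arbitrary essential spectrum, a compact
Hankel perturbation can always remove all the remaining spectrum.
\end{remark}

\noindent\textbf{AI Disclosure.}
This paper, including its proofs, was written by an AI system.

\end{document}
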